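\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\mass}{\mathfrak m}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Cut}{Cut}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \textit{#2}\smallskip\par}

\title{Fractional anisotropic Calder\'on problem with disjoint data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fractional anisotropic Calder\'on problem on closed Riemannian manifolds when sources and observations are confined to disjoint sets. For every $n\geq2$ and $0<s<1$, we prove that a generic smooth metric is determined, among all closed connected Riemannian manifolds, by the data on any two disjoint nonempty open sets. The same holds for the wave and heat equations, so Gel'fand's inverse problem with disjoint data is uniquely solvable for generic metrics. No geometric control, curvature or symmetry condition is imposed.

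The proof combines two results. First, disjoint data determine the manifold whenever the mass of Laplace eigenfunctions on the measurement sets has a subexponential lower bound along a sequence of frequency ranges. An exponential lower bound always holds, and it is not sufficient. Second, for a generic smooth metric and any nonempty open set $O$, there are arbitrarily large $N$ such that
\[
 \|\phi\|_{L^2(O)}\geq e^{-N^{3/4}}\|\phi\|_{L^2(M)}
\]
for every eigenfunction $\phi$ with eigenvalue at most $N^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calder\'on's problem \cite{Cal80} concerns the recovery of a conductivity from boundary measurements. Its nonlocal counterpart was introduced in \cite{GSU20}. Recently, Uhlmann and Zimmermann \cite{UZ26} proved that the fractional conductivity equation determines a uniformly elliptic $L^\infty$-conductivity, provided that data are prescribed and measured on the \emph{same} open set. The first question they leave open is the problem with \emph{disjoint} sets. For their equation, unconditional uniqueness is known to fail in that setting, even for smooth conductivities \cite{RZ22}.

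In this article we consider disjoint data for the other basic nonlocal model with an unknown leading coefficient,
\begin{equation}\label{eq:frac}
 (-\Delta_g)^su=f\quad\text{in }M,\qquad 0<s<1.
\end{equation}
Here $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\geq2$. If $f$ has mean zero, then \eqref{eq:frac} has a unique solution $(-\Delta_g)^{-s}f$ with mean zero. We place sources in an open set $U$, observe in an open set $V$, and ask whether this determines $(M,g)$.

To be precise, suppose that $U\cup V$ is identified, by a diffeomorphism, with an open subset of each of two such manifolds $(M_1,g_1)$ and $(M_2,g_2)$, and that $g_1=g_2$ in $U\cup V$. Write $\Delta_j=\Delta_{g_j}$. We say that the two manifolds \emph{have the same data on $(U,V)$} if one of the following conditions holds.
\begin{enumerate}
 \item[(F)] For some $0<s<1$, we have $(-\Delta_1)^{-s}f=(-\Delta_2)^{-s}f$ in $V$ for all $f\in C_c^\infty(U)$ with mean zero.
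 \item[(W)] For all $F\in C_c^\infty((0,\infty)\times U)$, the solutions of $(\partial_t^2-\Delta_j)u_j=F$ with zero initial data agree in $(0,\infty)\times V$.
 \item[(H)] We have $e^{t\Delta_1}f=e^{t\Delta_2}f$ in $V$ for all $t>0$ and $f\in C_c^\infty(U)$.
\end{enumerate}

For $U=V$ these data determine the manifold. For (W), which is a form of \emph{Gel'fand's inverse problem}, this follows from the boundary control method \cite{BK92,HLOS18}. For (F) it was proved in \cite{FGKU25}; see \cite{FGK25} for exterior data and \cite{FKU26} for potentials. The local anisotropic Calder\'on problem with input and observation on the same boundary patch is treated in the recent preprint \cite{OAI26}.

Much less is known when $U$ and $V$ are disjoint. If the spectrum is simple, the data give the products $\phi_k(x)\phi_k(y)$ of normalized eigenfunctions for $x\in U$ and $y\in V$. Multiplying $\phi_k|_U$ by $c_k$ and $\phi_k|_V$ by $c_k^{-1}$ does not change these products. Hence the normalization, which the boundary control method needs, is lost. Lassas and Oksanen \cite{LO14} overcame this for boundary measurements under the Hassell--Tao condition; see also \cite{KKLO19}. On closed manifolds, the strongest result known to us is the following.

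\begin{theorem}[{Disjoint data under a uniform spectral bound, \cite{LNOY24}}]\label{thm:LNOY}
Suppose that all Laplace eigenfunctions of both manifolds satisfy
\begin{equation}\label{eq:uniform}
 \|\phi\|_{L^2(M_j)}\leq C\|\phi\|_{L^2(U)}
\end{equation}
with a constant independent of the eigenvalue. Then \textup{(W)} implies that the manifolds are isometric.
\end{theorem}

Condition \eqref{eq:uniform} holds if every geodesic meets $U$, and it holds for all $U$ on Anosov surfaces \cite{DJN22}. On a general manifold, \eqref{eq:uniform} is only available with $C$ replaced by $Ce^{C\sqrt\lambda}$, where $\lambda$ is the eigenvalue \cite{DF88}.

\subsection{Main contribution}

Our main result removes all such hypotheses for generic metrics. Recall that a set is \emph{residual} if it contains a countable intersection of open dense sets. We use the $C^\infty$ topology, in which residual sets of metrics are dense.

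\begin{theorem}[Generic uniqueness from disjoint data]\label{thm:main}
Let $M_1$ be a closed connected manifold of dimension $n\geq2$. There is a residual set $\mathcal R$ of smooth metrics on $M_1$ with the following property. Let $g_1\in\mathcal R$, let $U,V\subset M_1$ be any disjoint nonempty open sets, and let $(M_2,g_2)$ be any smooth closed connected Riemannian manifold with the same data on $(U,V)$. Then there is an isometry $\Psi\colon(M_1,g_1)\to(M_2,g_2)$ with $\Psi=\mathrm{id}$ in $U\cup V$.
\end{theorem}

The set $\mathcal R$ does not depend on $U$, $V$ or $s$, and the second manifold is not assumed to be generic. Theorem~\ref{thm:main} follows from two results about the quantity
\[
 \mass_g(O,N):=\min\bigl\{\|\phi\|_{L^2(O)}:\ -\Delta_g\phi=\lambda\phi,\ \lambda\leq N^2,\ \|\phi\|_{L^2(M)}=1\bigr\}.
\]

\begin{theorem}[Uniqueness under a subexponential bound]\label{thm:subexp}
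Let $(M_1,g_1)$ and $(M_2,g_2)$ have the same data on a pair $(U,V)$ of disjoint nonempty open sets. Suppose that, along some sequence $N\to\infty$,
\begin{equation}\label{eq:subexp}
 \mass_{g_1}(U,N)\geq e^{-o(N)}\quad\text{and}\quad
 \max\{\mass_{g_1}(V,N),\mass_{g_2}(U,N)\}\geq e^{-o(N)}.
\end{equation}
Then there is an isometry $\Psi\colon(M_1,g_1)\to(M_2,g_2)$ with $\Psi=\mathrm{id}$ in $U\cup V$.
\end{theorem}

This contains Theorem~\ref{thm:LNOY}. It is also sharp on the exponential scale: the bounds \eqref{eq:subexp} always hold with $O(N)$ in place of $o(N)$, while the conclusion can fail (Proposition~\ref{prop:example}).

\begin{theorem}[Generic lower bound for eigenfunctions]\label{thm:generic}
Let $M$ be a closed connected manifold of dimension $n\geq2$. There is a residual set $\mathcal R$ of smooth metrics such that for every $g\in\mathcal R$ there is a sequence $N_j\to\infty$ with
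\[
 \mass_g(O,N_j)\geq e^{-N_j^{3/4}}
\]
for every nonempty open set $O\subset M$ and all sufficiently large $j$. Moreover, $\mathcal R$ is residual in each conformal class.
\end{theorem}

Theorem~\ref{thm:generic} involves no assumption on the geodesic flow. It applies, for instance, near a metric with a stable closed geodesic that misses $\overline O$. Qualitative generic properties of eigenfunctions go back to Uhlenbeck \cite{Uhl76}, but we are not aware of an earlier generic improvement of the exponential bound.

We do not settle the problem for all metrics. In Proposition~\ref{prop:example} the two manifolds are still isometric, by a map that exchanges $U$ and $V$. Whether two non-isometric closed manifolds can have the same disjoint data remains open. We also do not treat manifolds with boundary, rough metrics, or stability.

\subsection{Idea of the proof}

The first step turns the data into an operator $T$ which maps each eigenspace of $M_1$ onto the corresponding eigenspace of $M_2$ and preserves restrictions to $U$. Comparing waves on the two manifolds through such an operator is the point of view of \cite{LO14,LNOY24}, where $T$ is bounded. In our case $T$ may be unbounded, but \eqref{eq:subexp} shows that $T^{\pm1}e^{(A/N)\Delta}$ has norm $e^{o(N)}$ for large $A$.

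The second step uses the quantitative form of Tataru's unique continuation theorem \cite{Tat95} due to Laurent and L\'eautaud \cite{LL19}. It shows that, up to exponentially small errors, neither $T$ nor $T^{-1}$ can move a function closer to a point of $U$. Since $T^{-1}T$ is the identity, the two manifolds have the same distance functions on $U$, and these determine the metric.

For Theorem~\ref{thm:generic} we fix $N$ and make two conformal perturbations. The first has size $N^{-K}$. It separates eigenvalues by polynomial gaps, using Minami's estimate \cite{Min96,CGK09}. Random sums of approximate point masses were used in a related way by Sj\"ostrand \cite{Sjo09} to bound small singular values. The second perturbation is much smaller. It scatters a small part of each eigenfunction into a beam that travels to $O$. The main difficulty is that this signal might be cancelled by waves returning from the rest of the manifold. A flux identity, together with the gaps, rules this out.

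\subsection{Notation}

All manifolds and metrics are smooth. We write $d_j$ for the distance of $(M_j,g_j)$, $\Cut(x)$ for the cut locus of $x$, and $1_X$ for multiplication by the characteristic function of $X$. The $L^2$ norm and inner product on a closed manifold are $\|\cdot\|$ and $\langle u,v\rangle=\int u\bar v\,dV_g$, and $\|\cdot\|_O$ is the norm of $L^2(O)$. For $a>0$ we set $G_a(t)=(4\pi a)^{-1/2}e^{-t^2/4a}$. If $u$ solves the wave equation on $\R\times M$, then
\begin{equation}\label{eq:gauss}
 e^{a\Delta}u=G_a*u,
\end{equation}
where $*$ is convolution in time.

We use the following standard quantitative unique continuation estimates \cite{GL86,DF88}.

\begin{lemma}[Doubling estimates]\label{lem:doubling}
Fix $(M,g)$, a nonempty open set $O$ and $r_0>0$. Let $k\geq0$, and let $q$ be real with $|q|\leq2$.
\begin{enumerate}[(i)]
 \item If $(\Delta+k^2)u=qu$ in $M$, then $\|u\|\leq Ce^{Ck}\|u\|_O$.
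 \item If $u\not\equiv0$ solves $(\Delta+k^2)u=qu$ in $B(x_0,r_0)$ and $0<r<\rho\leq r_0/C$, then
 \[
  \|u\|_{B(x_0,r)}\geq\Bigl(\frac r{2\rho}\Bigr)^{C(1+k\rho+D)}\|u\|_{B(x_0,\rho)},\qquad
  D=\log\frac{\|u\|_{B(x_0,r_0)}}{\|u\|_{B(x_0,\rho)}}.
 \]
\end{enumerate}
The constants do not depend on $k$, $q$ or $x_0$.
\end{lemma}

Both statements come from the almost monotonicity of the frequency function for $u(x)\cosh(kt)$, which solves an elliptic equation with potential $q$ on $M\times\R$. The potential is removed locally by dividing by a positive solution.

\section{Uniqueness under a subexponential bound}\label{sec:unique}

This section is devoted to Theorem~\ref{thm:subexp}. Throughout, $U$ and $V$ are disjoint, $E^j_\lambda=\ker(\Delta_j+\lambda)$, and $\Pi^j_\lambda$ is the orthogonal projection onto $E_\lambda^j$.

\subsection{The transfer operator}

The first lemma follows the argument of \cite{FGKU25}.

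\begin{lemma}[Equivalence of the data]\label{lem:data}
Each of \textup{(F)}, \textup{(W)} and \textup{(H)} is equivalent to
\begin{equation}\label{eq:proj}
 \Pi^1_\lambda f=\Pi^2_\lambda f\quad\text{in }V\qquad\text{for all }\lambda\geq0,\ f\in C_c^\infty(U).
\end{equation}
\end{lemma}

\begin{proof}
Eigenfunction expansions show that \eqref{eq:proj} implies all three conditions. Uniqueness for Dirichlet series shows that (H) implies \eqref{eq:proj}. Condition (W) gives $\cos(t\sqrt{-\Delta_1})f=\cos(t\sqrt{-\Delta_2})f$ in $V$, and then (H) follows from \eqref{eq:gauss}.

Assume (F). Fix $f\in C_c^\infty(U)$ and $x\in V$, and set $h(t)=(e^{t\Delta_1}-e^{t\Delta_2})\Delta f(x)$. The function $h$ and its derivatives decay exponentially as $t\to\infty$. They are $O(e^{-c/t})$ as $t\to0$, because $x\notin\supp f$. Applying (F) to $\Delta^{k+1}f$ gives $\int_0^\infty h^{(k)}(t)t^{s-1}\,dt=0$. Since $s$ is not an integer, integration by parts yields
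\[
 \int_0^\infty h(t)\,t^{s-1-k}\,dt=0,\qquad k=0,1,2,\dots
\]
Thus $\tau\mapsto h(1/\tau)\tau^{-s-1}$ decays exponentially and has vanishing moments, so $h=0$. As $h$ is the time derivative of $(e^{t\Delta_1}-e^{t\Delta_2})f(x)$, we obtain (H).
\end{proof}

\begin{lemma}[Transfer operator]\label{lem:T}
Assume \eqref{eq:proj}. Then the two manifolds have the same spectrum, and there are linear bijections $T\colon E^1_\lambda\to E^2_\lambda$ with $T\phi=\phi$ in $U$. For $\lambda\leq N^2$ they satisfy
\begin{equation}\label{eq:Tbounds}
 \|T^{-1}\|\leq\frac1{\mass_{g_1}(U,N)},\qquad
 \|T\|\leq\frac1{\max\{\mass_{g_1}(V,N),\mass_{g_2}(U,N)\}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r_U^j\colon E_\lambda^j\to L^2(U)$ and $r_V^j\colon E_\lambda^j\to L^2(V)$ be the restriction maps. They are injective by Lemma~\ref{lem:doubling}, so their adjoints are surjective. Identity \eqref{eq:proj} reads
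\begin{equation}\label{eq:factor}
 r_V^1(r_U^1)^*=r_V^2(r_U^2)^*.
\end{equation}
Hence $r_V^1$ and $r_V^2$ have the same range. Taking adjoints, so do $r_U^1$ and $r_U^2$. Define the bijections $T,T_V\colon E^1_\lambda\to E^2_\lambda$ by $r_U^2T=r_U^1$ and $r_V^2T_V=r_V^1$. Inserting these relations in \eqref{eq:factor} gives $T_VT^*=I$, so $\|T\|=\|T_V^{-1}\|$. For $\psi\in E^2_\lambda$ we have
\[
 \mass_{g_1}(U,N)\|T^{-1}\psi\|\leq\|T^{-1}\psi\|_U=\|\psi\|_U\leq\|\psi\|.
\]
The same computation gives $\mass_{g_1}(V,N)\|T_V^{-1}\|\leq1$ and $\mass_{g_2}(U,N)\|T\|\leq1$.
\end{proof}

\subsection{Propagation of exponential smallness}

We first recall the local estimate that we need. For a function $w$ on $\R_t\times\R_x^n$, write $w_\mu=G_{1/\mu}*w$. Fix a cutoff $\theta\in C_c^\infty((-1,1))$ which equals one on $[-3/4,3/4]$, and let $\theta_\mu=G_{1/\mu}*\theta$.

\begin{theorem}[{Local stability of unique continuation, \cite[Theorem~3.1]{LL19}}]\label{thm:LL}
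Let $\Box=\partial_t^2-\Delta_g$ in a coordinate neighborhood of a point $p$. Let $\Phi$ be smooth, with $\Phi(p)=0$ and $|\partial_t\Phi(p)|<|\nabla_x\Phi(p)|_g$. For every sufficiently small $R>0$ there are $r,\rho>0$ and a cutoff $\zeta$, equal to one on $B(p,r)$, with the following property. If $\chi\in C_c^\infty$ equals one near $\{\Phi\geq2\rho\}\cap B(p,3R)$ and $\kappa>0$, then there are $C,\kappa',\beta,\mu_0>0$ such that
\[
 \Bigl\|\theta_\mu\Bigl(\frac{D_t}{\beta\mu}\Bigr)(\zeta_\mu u)\Bigr\|_{H^1}
 \leq Ce^{\kappa\mu}\bigl(\|\chi_\mu u\|_{H^1}+\|\Box u\|_{L^2(B(p,4R))}\bigr)+Ce^{-\kappa'\mu}\|u\|_{H^1}
\]
for all $\mu\geq\mu_0$ and $u\in C_c^\infty(\R^{1+n})$.
\end{theorem}

Let $\mathcal F$ be a family of pairs $(u,\mu)$, where $\mu\geq1$ and $u=\cos(t\sqrt{-\Delta})u_0$ is a smooth wave on $\R\times M$ with $\|u_0\|_{H^1}\leq1$. We call a quantity \emph{exponentially small} if it is at most $Ce^{-c\mu}$, with $C,c>0$ uniform over $\mathcal F$. A point $p\in\R\times M$ is \emph{negligible} if $\|e^{(A/\mu)\Delta}u\|_{H^1(O)}$ is exponentially small for some $A>0$ and some neighborhood $O$ of $p$.

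By \eqref{eq:gauss} and the decay of $G_a$, the same then holds for every larger $A$ on every $O'\Subset O$. In particular, one value of $A$ serves for a whole compact set of negligible points. The set $\Sigma$ of non-negligible points is closed.

\begin{lemma}[Propagation of negligible points]\label{lem:prop}
Let $z\in M$ and $R_0>0$. If all points of $(-R_0,R_0)\times\{z\}$ are negligible, then $(0,y)$ is negligible whenever $d(y,z)<R_0$.
\end{lemma}

\begin{proof}
We argue in two steps.

\step{1}{Crossing a noncharacteristic hypersurface.}
Let $p$ and $\Phi$ be as in Theorem~\ref{thm:LL}, and suppose that all points of $\{\Phi>0\}$ near $p$ are negligible. We claim that $p$ is negligible.

Take $R$ small, and take $\chi$ supported in $\{\Phi>\rho\}\cap B(p,4R)$. After replacing each $u$ by $e^{(A/\mu)\Delta}u$, we may assume that $u$ is exponentially small in $H^1$ on a neighborhood of $\supp\chi$. Outside that neighborhood, $\chi_\mu$ is exponentially small in $C^1$. Let $\tilde u$ be the product of $u$ with a fixed cutoff which is supported in the chart and equals one on $B(p,4R)$. Then $\|\chi_\mu\tilde u\|_{H^1}\leq Ce^{-c\mu}$, and $\Box\tilde u=0$ in $B(p,4R)$.

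Theorem~\ref{thm:LL} with $\kappa=c/2$ shows that $\theta_\mu(D_t/\beta\mu)(\zeta_\mu\tilde u)$ is exponentially small in $H^1$. For large $\mu$, this multiplier is at least $1/2$ at time frequencies $|\xi|\leq\beta\mu/2$. At the remaining frequencies, $e^{-\xi^2/\mu}\leq e^{-\beta^2\mu/4}$. Hence $G_{1/\mu}*(\zeta_\mu\tilde u)$ is exponentially small in $H^1$. Near $p$, the function $\zeta_\mu-1$ is exponentially small in $C^1$ and $\tilde u=u$. Using the decay of $G_{1/\mu}$, we conclude that $G_{1/\mu}*u=e^{\Delta/\mu}u$ is exponentially small in $H^1$ on a smaller neighborhood of $p$.

\step{2}{Globalization.}
Suppose that $(0,y)\in\Sigma$ and $d(y,z)<R_0$. Choose $L>1$ and $\varepsilon>0$ with $\varepsilon+Ld(y,z)<R_0$. The function $(t^2+\varepsilon^2)^{1/2}+Ld(x,z)$ attains its minimum $m<R_0$ over $\Sigma$ at a point $p=(t_1,x_1)$. Since $|t_1|<R_0$, we have $x_1\neq z$. Take $z'\neq x_1$ close to $x_1$ on a minimizing geodesic from $z$ to $x_1$, and set
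\[
 \Phi(t,x)=m-(t^2+\varepsilon^2)^{1/2}-L\bigl(d(x,z')+d(z',z)\bigr).
\]
Then $\Phi$ is smooth near $p$, $\Phi(p)=0$, and $|\partial_t\Phi|<1<L=|\nabla_x\Phi|_g$. The triangle inequality gives $\Phi\leq0$ on $\Sigma$. By Step~1, $p\notin\Sigma$, which is a contradiction.
\end{proof}

\subsection{Recovery of the manifold}

\begin{proof}[Proof of Theorem~\ref{thm:subexp}]
Let $T$ be as in Lemma~\ref{lem:T}, and let $N$ run through the sequence in \eqref{eq:subexp}.

\step{1}{Bounds for the regularized transfer operator.}
By \eqref{eq:Tbounds} and Lemma~\ref{lem:doubling}(i), the norm of $T^{\pm1}$ on the eigenspace with eigenvalue $\lambda$ is at most $Ce^{C_0\sqrt\lambda}$. Hence $Te^{a\Delta_1}$ and $T^{-1}e^{a\Delta_2}$ extend to smoothing operators for every $a>0$. For $\lambda\leq N^2$, the norm of $T^{\pm1}$ is at most $e^{o(N)}$ by \eqref{eq:subexp}. For $\lambda>N^2$ and $A_0=C_0+1$, we have $e^{C_0\sqrt\lambda-A_0\lambda/N}\leq e^{-\sqrt\lambda}$. Since eigenspaces are orthogonal, there are numbers $1\leq B_N\leq e^{o(N)}$ with
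\begin{equation}\label{eq:BN}
 \|Te^{(A/N)\Delta_1}\|_{L^2\to H^1}+\|T^{-1}e^{(A/N)\Delta_2}\|_{L^2\to H^1}\leq B_N\qquad\text{for all }A\geq A_0.
\end{equation}

\step{2}{The transfer operator does not decrease distances to $U$.}
Let $x\in M_1$, $y\in M_2$ and $z\in U$ satisfy $d_2(y,z)<d_1(x,z)$. We claim that there are neighborhoods $X$ of $x$ and $Y$ of $y$ such that, for every large $A$ and some $c=c(A)>0$,
\begin{equation}\label{eq:offdiag}
 \|1_YTe^{(A/N)\Delta_1}1_X\|_{L^2\to L^2}\leq Ce^{-cN}.
\end{equation}
Choose $R_0$, $X$ and a ball $\omega\subset U$ around $z$ with $d_2(y,z)<R_0<d_1(X,\omega)$. Consider the family of pairs $(u,N)$, where
\[
 u=B_N^{-1}\cos(t\sqrt{-\Delta_2})\,Te^{(A_0/N)\Delta_1}h,\qquad h\in L^2(X),\ \|h\|\leq1.
\]
Since $T$ preserves restrictions to $U$, we have
\[
 u=B_N^{-1}\,G_{A_0/N}*\bigl(\cos(t\sqrt{-\Delta_1})h\bigr)\quad\text{in }\R\times U.
\]
By finite speed of propagation, $\cos(t\sqrt{-\Delta_1})h$ vanishes in $(-R_0,R_0)\times\omega$. Thus $u$, $\partial_tu$ and $\partial_t^2u=\Delta u$ are exponentially small in $L^2$ on compact subsets of this cylinder. By interior elliptic estimates, so is $\nabla u$. All points of $(-R_0,R_0)\times\{z\}$ are therefore negligible. By Lemma~\ref{lem:prop}, so is $(0,y)$. Taking the trace at $t=0$ and using $B_N\leq e^{o(N)}$ gives \eqref{eq:offdiag}.

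Exchanging the two manifolds, we find that $d_1(x,z)<d_2(y,z)$ implies
\begin{equation}\label{eq:offdiag2}
 \|1_XT^{-1}e^{(A/N)\Delta_2}1_Y\|_{L^2\to L^2}\leq Ce^{-cN}
\end{equation}
for suitable neighborhoods $X$, $Y$ and every large $A$.

\step{3}{Equality of the distance functions.}
We claim that for every $x\in M_1$ there is $y\in M_2$ with
\begin{equation}\label{eq:samedist}
 d_1(x,z)=d_2(y,z)\qquad\text{for all }z\in U.
\end{equation}
Suppose that this fails for some $x$. Then every $y\in M_2$ has a neighborhood on which \eqref{eq:offdiag} or \eqref{eq:offdiag2} holds. By compactness, there are a neighborhood $X$ of $x$, a number $A\geq A_0$ and a finite partition $M_2=\bigcup_iY_i$ such that each pair $(X,Y_i)$ satisfies one of the two estimates. By \eqref{eq:BN}, the operator
\[
 1_Xe^{(2A/N)\Delta_1}1_X=\sum_i\bigl(1_XT^{-1}e^{(A/N)\Delta_2}1_{Y_i}\bigr)\bigl(1_{Y_i}Te^{(A/N)\Delta_1}1_X\bigr)
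\]
has norm at most $CB_Ne^{-cN}\to0$. But it converges strongly to $1_X\neq0$. This proves the claim. By symmetry, every $y\in M_2$ also has a partner $x\in M_1$.

\step{4}{Construction of the isometry.}
Passing from distance functions to the metric is classical (see \cite{HLOS18}), and we include the short argument. Let $x,y$ satisfy \eqref{eq:samedist}, and let $r$ be the common function on $U$. Cut loci have measure zero. For almost every $z\in U$ we therefore have
\[
 x=\exp_z^1(v),\qquad y=\exp_z^2(v),\qquad v=-r(z)\nabla r(z).
\]
Hence $x$ and $y$ determine each other, and $\Psi(x)=y$ defines a bijection. It is continuous by compactness, and it is the identity in $U$.

Fix $x$, and fix $z\in U$ with $r(z)>0$ outside $\Cut(x)\cup\Cut(\Psi(x))$. Near $x$ we have $\Psi=\exp_z^2\circ(\exp_z^1)^{-1}$, so $\Psi$ is a diffeomorphism. As $z'$ varies near $z$, the differentials at $x$ of $d_1(\cdot,z')=d_2(\Psi(\cdot),z')$ fill an open subset of the unit cosphere of $g_1$. They also have unit length for $\Psi^*g_2$. Thus $\Psi^*g_2=g_1$.

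Finally, let $y\in V$ and $y'=\Psi^{-1}(y)$. By \eqref{eq:proj}, the kernels satisfy $\Pi_\lambda^1(y,\cdot)=\Pi_\lambda^2(y,\cdot)=\Pi^1_\lambda(y',\cdot)$ in $U$. By unique continuation, $\Pi_\lambda^1(y,\cdot)=\Pi^1_\lambda(y',\cdot)$ in all of $M_1$. Every eigenfunction therefore takes the same value at $y$ and $y'$, so $y=y'$.
\end{proof}

\section{The lower bound for generic metrics}\label{sec:generic}

In this section we prove Theorems~\ref{thm:generic} and \ref{thm:main}. We fix a metric $g$ on $M$ and write $H=-\Delta_g$. Unless stated otherwise, norms and integrals refer to $g$. For a real function $f\in C^\infty(M)$ set
\[
 W_f=\tfrac{n-2}2\Delta f+\tfrac{(n-2)^2}4|\nabla f|^2,\qquad
 V_{f,\lambda}=W_f-\lambda(e^{2f}-1).
\]
Then $\phi$ is an eigenfunction of the metric $e^{2f}g$ with eigenvalue $\lambda$ if and only if $\psi=e^{(n-2)f/2}\phi$ solves
\begin{equation}\label{eq:conformal}
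 (H-\lambda+V_{f,\lambda})\psi=0.
\end{equation}
Thus a conformal perturbation acts as a bounded potential.

\subsection{Two auxiliary results}

The first is a crude form of Minami's estimate \cite{Min96}, with the proof of \cite{CGK09}.

\begin{lemma}[Probability of two close eigenvalues]\label{lem:minami}
Let $\mathsf M_0$ be a symmetric operator on $\R^d$, and let $e_1,\dots,e_Q\in\R^d$ satisfy $\sum_\alpha e_\alpha\otimes e_\alpha\geq cI$. Let
\[
 \mathsf M=\mathsf M_0+\varepsilon\sum_\alpha\omega_\alpha\,e_\alpha\otimes e_\alpha,
\]
where $\varepsilon>0$ and the $\omega_\alpha$ are independent and uniformly distributed in $[-1,1]$. The probability that $\mathsf M$ has at least two eigenvalues, counted with multiplicity, in an interval $I$ is at most $(dQ|I|/c\varepsilon)^2$.
\end{lemma}

\begin{proof}
Let $n_I(\mathsf M)$ be the number of eigenvalues in $I$, and let $X_\alpha=\langle1_I(\mathsf M)e_\alpha,e_\alpha\rangle$. Then $n_I(\mathsf M)\leq c^{-1}\sum_\alpha X_\alpha$. As functions of $\omega_\alpha$, the eigenvalues form $d$ analytic nondecreasing branches. A branch with unit eigenvector $\varphi$ has derivative $\varepsilon\langle\varphi,e_\alpha\rangle^2$. Hence the average of $X_\alpha$ over $\omega_\alpha$ is at most $d|I|/\varepsilon$, and $\mathbb E\,n_I(\mathsf M)\leq dQ|I|/c\varepsilon$.

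Let $\mathsf M^\alpha$ be obtained from $\mathsf M$ by replacing $\omega_\alpha$ with an independent copy. Interlacing gives $n_I(\mathsf M)-1\leq n_I(\mathsf M^\alpha)$. Averaging first over $\omega_\alpha$, we obtain
\[
 \mathbb E\bigl[n_I(\mathsf M)(n_I(\mathsf M)-1)\bigr]\leq c^{-1}\sum_\alpha\mathbb E\bigl[X_\alpha\,n_I(\mathsf M^\alpha)\bigr]\leq(dQ|I|/c\varepsilon)^2.\qedhere
\]
\end{proof}

The second result provides a beam which is emitted in a given open set and absorbed near a given point.

\begin{lemma}[Beams with nonzero flux]\label{lem:beam}
Let $O'\subset M$ be open and nonempty, let $\chi\in C^\infty(M)$ be real, and let $L\in\N$. There are $r_0,C>0$ such that for all large $k$, all $x_0\in M$, $\kappa\in[0,1]$ and $\varphi\in L^2(M)$, there are $w,F,S\in C^\infty(M)$ with the following properties.
\begin{enumerate}[(i)]
 \item $\|(H+\kappa\chi-k^2)w-F-S\|\leq k^{-L}$.
 \item $\supp F\subset O'\setminus B(x_0,r_0)$ and $\supp S\subset B(x_0,Ck^{-1/3})$.
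 \item $\langle F,\varphi\rangle=0$ and $\Imag\langle w,F\rangle\geq1$.
 \item $\|w\|\leq C$ and $\|F\|+\|S\|\leq k^2$. Each $C^j$ norm of $F$ is bounded by a power of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $x_0$ there is $z\in O'$ with $x_0\notin\{z\}\cup\Cut(z)$, and the same $z$ works near $x_0$. By compactness, finitely many points $z$ suffice, and all estimates below are uniform in $x_0$.

Let $(r,\vartheta)$ be polar coordinates around $z$, with volume element $J\,dr\,d\vartheta$, and write $x_0=(r_*,\vartheta_*)$. They are smooth near the minimizing segment from $z$ to $x_0$, except at $z$. Fix $r_0>0$ with $B(z,3r_0)\subset O'$ and $r_*>4r_0$, and put $\rho=k^{-1/3}$.

Let $\beta$ belong to a fixed two-dimensional subspace of $C_c^\infty(\R^{n-1})$. Using normal coordinates on the sphere near $\vartheta_*$, define
\[
 a_0=J^{-1/2}\rho^{-(n-1)/2}\beta\Bigl(\frac{\vartheta-\vartheta_*}\rho\Bigr),\qquad
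 2iJ^{-1/2}\partial_r(J^{1/2}a_{j+1})=(\kappa\chi-\Delta)a_j,
\]
with $a_{j+1}=0$ at $r=r_0$. All $a_j$ are supported where $|\vartheta-\vartheta_*|\leq C\rho$. If $\|\beta\|_{L^2}=1$, derivatives of order $l$ of $a_j$ are $O(\rho^{-2j-l})$ in $L^2$. The function $\tilde w=e^{ikr}\sum_{j\leq j_0}k^{-j}a_j$ satisfies
\[
 (H+\kappa\chi-k^2)\tilde w=e^{ikr}k^{-j_0}(\kappa\chi-\Delta)a_{j_0}=O(k^{-(j_0-2)/3})\quad\text{in }L^2.
\]
We take $j_0=3L+3$.

Let $\zeta(r)$ increase from $0$ to $1$ on $[r_0,2r_0]$ and decrease from $1$ to $0$ on $[r_*-\rho,r_*]$, with $\zeta=1$ in between and $\zeta=0$ elsewhere. Put $w=\zeta\tilde w$. Let $F$ and $S$ be the parts of $[H,\zeta]\tilde w$ on the first and the second of these intervals. This gives (i), (ii) and (iv).

Since $F$ depends linearly on $\beta$, we can choose $\beta$ with $\|\beta\|_{L^2}=1$ and $\langle F,\varphi\rangle=0$. Finally, $F=-2ik\zeta'e^{ikr}a_0+O(k^{2/3})$ in $L^2$. Therefore
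\[
 \langle w,F\rangle=2ik\int_{r_0}^{2r_0}\zeta\zeta'\,dr+O(k^{2/3})=ik+O(k^{2/3}),
\]
which proves (iii).
\end{proof}

\subsection{The conformal perturbation}

\begin{proposition}[Perturbation at a fixed frequency range]\label{prop:perturb}
Let $O_1,\dots,O_p\subset M$ be open and nonempty, and let $m\geq2$. For every sufficiently large $N$ there is $f\in C^\infty(M)$ with $\|f\|_{C^m}\leq1/N$ and
\[
 \mass_{e^{2f}g}(O_i,N)>e^{-N^{3/4}},\qquad i=1,\dots,p.
\]
\end{proposition}

\begin{proof}
We use the parameters
\[
 \eta=N^{-K},\qquad\gamma=\eta^{6/5},\qquad\sigma=e^{-N^{7/10}}.
\]
Here $K$ is a large constant, and $N$ is taken large after $K$ has been fixed. In expressions of the form $N^C$, the exponent does not depend on $K$. We write $\mathrm{poly}(N)$ for a power of $N$ whose exponent may depend on $K$. The argument has five steps.

\step{1}{Auxiliary operators.}
Choose $\chi_i\in C_c^\infty(O_i)$ with $0\leq\chi_i\leq1$ and $\chi_i=1$ on a nonempty open set $O_i'$. A \emph{window} is a pair $(i,E)$, where $E\in[N-1,N^2+1]$ is an eigenvalue of $H$. By Weyl's law there are at most $N^C$ windows.

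For each window we claim that there is $\kappa\in[0,1]$ such that $H_\kappa=H+\kappa\chi_i$ satisfies
\begin{equation}\label{eq:resolvent}
 \|(H_\kappa-E-\mathrm i\eta)^{-1}F\|\leq N^C\eta^{-1/2}\|F\|\qquad\text{for all }F\in L^2(O_i'),
\end{equation}
where $\mathrm i$ is the imaginary unit. Let $\lambda_j(\kappa)$ and $\varphi_j(\kappa)$ be analytic branches of eigenvalues and orthonormal eigenfunctions of $H_\kappa$. Then
\[
 \lambda_j'=\int\chi_i\varphi_j^2\in[0,1],\qquad|\langle F,\varphi_j\rangle|^2\leq\lambda_j'\|F\|^2.
\]
At most $N^C$ branches come within distance one of $E$. Each of them satisfies
\[
 \int_0^1\frac{\lambda_j'(\kappa)}{(\lambda_j(\kappa)-E)^2+\eta^2}\,d\kappa\leq\frac\pi\eta.
\]
So for some $\kappa$ the sum of these integrands is at most $N^C/\eta$. The other branches contribute at most $\|F\|^2$ to the square of the left side of \eqref{eq:resolvent}. This proves the claim, and we fix such a $\kappa$ for each window.

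\step{2}{A first perturbation which separates eigenvalues.}
We construct $f_1$ with
\begin{equation}\label{eq:f1}
 \|f_1\|_{C^2}\leq\eta N^{-3},\qquad\|f_1\|_{C^j}\leq\eta N^{C_j}\quad\text{for all }j,
\end{equation}
such that, for each window, the eigenvalues $\lambda\in[E-3\eta,E+3\eta]$ of the problem
\begin{equation}\label{eq:pencil}
 (H_\kappa+W_{f_1})\varphi=\lambda e^{2f_1}\varphi
\end{equation}
are simple and more than $\gamma$ apart. These are eigenvalues of the self-adjoint operator $e^{-f_1}(H_\kappa+W_{f_1})e^{-f_1}$. Note that \eqref{eq:f1} gives $\|V_{f_1,\lambda}\|_{L^\infty}\leq\eta/2$ for $0\leq\lambda\leq2N^2$.

For a given window, let $\Pi$ be the spectral projection of $H_\kappa$ on $[E-\eta^{1/2},E+\eta^{1/2}]$, and let $\mathcal E$ be the space of real functions in its range. Then $\dim\mathcal E\leq N^C$. Elliptic regularity gives $\|u\|_{C^j}\leq C_jN^{j+n}\|u\|$ for $u\in\mathcal E$.

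Let $\{x_\alpha\}$ be an $N^{-n-2}$-net in $M$ with at most $N^C$ points. Define $e_\alpha\in\mathcal E$ by $\langle u,e_\alpha\rangle=u(x_\alpha)$. Since $\sup|u|\geq c\|u\|$, the gradient bound yields $\sum_\alpha e_\alpha\otimes e_\alpha\geq cI$, with $c>0$ depending only on $g$.

Let $k_\alpha$ be the kernel, with one variable fixed at $x_\alpha$, of the spectral projection of $H$ on $[0,N^4]$. Unit vectors $u,u'\in\mathcal E$ satisfy $\|uu'\|_{C^j}\leq C_jN^{j+2n}$. Hence the part of $uu'$ with frequency above $N^2$ is $O(N^{-\infty})$, uniformly on $M$. This means that
\begin{equation}\label{eq:rankone}
 \Pi k_\alpha\Pi=e_\alpha\otimes e_\alpha+O(N^{-\infty})\quad\text{on }\mathcal E.
\end{equation}
The operator $L_E=\frac{n-2}2\Delta-2E$ satisfies $L_E\leq-1$. We set
\[
 f_1=\varepsilon\sum_{(i,E)}\sum_\alpha\omega_{i,E,\alpha}L_E^{-1}k_\alpha,
\]
where the $\omega_{i,E,\alpha}$ are independent and uniform in $[-1,1]$. We take $\varepsilon=\eta N^{-C}$, with $C$ so large that \eqref{eq:f1} always holds. Then
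\[
 V_{f_1,\lambda}=L_Ef_1+O(\eta^2)\qquad\text{for }|\lambda-E|\leq3\eta.
\]

Suppose that, for some window, \eqref{eq:pencil} has two eigenvalues $\lambda_1,\lambda_2\in[E-3\eta,E+3\eta]$, counted with multiplicity, with $|\lambda_1-\lambda_2|\leq\gamma$. Let $\varphi_1,\varphi_2$ be real eigenfunctions, orthonormal for the weight $e^{2f_1}$. Since $(H_\kappa-\lambda_j)\varphi_j=-V_{f_1,\lambda_j}\varphi_j$, we have $\|(1-\Pi)\varphi_j\|\leq C\eta^{1/2}$. Projecting the same equation gives
\[
 \Pi(H_\kappa+L_Ef_1-\lambda_j)\Pi\varphi_j=-\Pi V_{f_1,\lambda_j}(1-\Pi)\varphi_j+O(\eta^2)=O(\eta^{3/2}).
\]
The vectors $\Pi\varphi_j$ are almost orthonormal, and $\eta^{3/2}\leq\gamma$. Hence $\Pi(H_\kappa+L_Ef_1)\Pi$ has two eigenvalues within $C\gamma$ of $\lambda_1$.

Condition on the variables belonging to all other windows. By \eqref{eq:rankone}, this operator has the form in Lemma~\ref{lem:minami} up to an error $O(N^{-\infty})$. The two eigenvalues must therefore lie in one of $C\eta/\gamma$ fixed intervals of length $C\gamma$. Summing over intervals and windows, the probability of failure is at most
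\[
 N^C\,\frac\eta\gamma\Bigl(\frac\gamma\varepsilon\Bigr)^2\leq N^{C}\eta^{1/5}.
\]
This is less than one if $K$ is large. We fix an outcome for which no failure occurs.

\step{3}{A solution which overlaps a given eigenfunction.}
Fix a window and an eigenvalue $\lambda$ of \eqref{eq:pencil} with $|\lambda-E|\leq2\eta$. Let $\varphi$ be a real eigenfunction with $\|\varphi\|=1$, and put
\[
 P=H_\kappa+W_{f_1}-\lambda e^{2f_1}=H_\kappa-\lambda+V_{f_1,\lambda}.
\]
This operator is self-adjoint with kernel $\C\varphi$. Step~2 gives
\begin{equation}\label{eq:gap}
 \dist(u,\C\varphi)\leq C\gamma^{-1}\|Pu\|\qquad\text{for }u\in H^2(M).
\end{equation}
We claim that there is a real function $v$ such that
\begin{equation}\label{eq:v}
 \supp Pv\subset O_i,\qquad\int e^{2f_1}\varphi v=0,\qquad\|\varphi v\|\geq e^{-C'N^{2/3}\log N},
\end{equation}
and such that each $C^j$ norm of $v$ and of $Pv$ is at most $\mathrm{poly}(N)$. The constant $C'$ may depend on $K$.

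Let $x_0$ be a maximum point of $|\varphi|$. Apply Lemma~\ref{lem:beam} with $k=\sqrt\lambda$, $O'=O_i'$, $\chi=\chi_i$ and $L=3K$. Since $k^2\geq N-2$, we obtain
\[
 Pw=F+S+e,\qquad\|e\|\leq C\eta.
\]
As $F\perp\varphi$, there is a unique $\tilde v$ with $P\tilde v=F$ and $\int e^{2f_1}\varphi\tilde v=0$. To estimate it, let $v_0=(H_\kappa-E-\mathrm i\eta)^{-1}F$. Then $\|P(\tilde v-v_0)\|\leq C\eta\|v_0\|$. Hence \eqref{eq:gap} and \eqref{eq:resolvent} give
\begin{equation}\label{eq:vbound}
 \|\tilde v\|\leq C\dist(\tilde v,\C\varphi)\leq C(1+\eta/\gamma)\|v_0\|\leq N^C\eta^{-7/10}.
\end{equation}

We now use the flux identity
\[
 \langle w,F\rangle=\langle Pw,\tilde v\rangle=\langle P\tilde v,\tilde v\rangle+\langle S,\tilde v\rangle+\langle e,\tilde v\rangle.
\]
The first term on the right is real. By \eqref{eq:vbound}, the last term is at most $N^C\eta^{3/10}$ in modulus, which is below $1/2$ if $K$ is large. Since $\Imag\langle w,F\rangle\geq1$, it follows that $|\langle S,\tilde v\rangle|\geq1/2$. Thus either the real or the imaginary part of $\tilde v$, which we call $v$, satisfies
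\[
 \|v\|_{B(x_0,\rho)}\geq N^{-C},\qquad\rho=Ck^{-1/3}.
\]
The first two properties in \eqref{eq:v} are clear. Elliptic regularity and \eqref{eq:f1} give polynomial bounds for the derivatives of $v$ and $\varphi$.

In particular, $|\varphi|\geq c>0$ on a ball $B(x_0,r)$ with $r=1/\mathrm{poly}(N)<\rho$. In $B(x_0,r_0)$ the function $v$ solves $(\Delta+k^2)v=qv$, where $q=\kappa\chi_i+V_{f_1,\lambda}$. We apply Lemma~\ref{lem:doubling}(ii), with $k\rho\leq CN^{2/3}$ and $D\leq C'\log N$. This gives $\|v\|_{B(x_0,r)}\geq e^{-C'N^{2/3}\log N}$ and completes the proof of \eqref{eq:v}.

\step{4}{A second perturbation.}
To each window and each $\lambda$ as in Step~3 we attach the linear functional
\[
 \ell(h)=\int(\mathcal Lh)\,\varphi v,\qquad
 \mathcal Lh=\tfrac{n-2}2\,e^{-(n-2)f_1}\operatorname{div}\bigl(e^{(n-2)f_1}\nabla h\bigr)-2\lambda e^{2f_1}h.
\]
Here $\mathcal L$ is the derivative of $f\mapsto W_f-\lambda e^{2f}$ at $f_1$. For $h=e^{-(n-2)f_1}\varphi v$, integration by parts gives
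\[
 -\ell(h)=\tfrac{n-2}2\int e^{(n-2)f_1}|\nabla h|^2+2\lambda\int e^{nf_1}h^2\geq\|\varphi v\|^2,
\]
and $\|h\|_{C^m}\leq\mathrm{poly}(N)$.

Enumerate these functionals as $\ell_1,\dots,\ell_Q$, where $Q\leq N^C$. By \eqref{eq:v} there are real functions $h_j$ with $\|h_j\|_{C^m}\leq1$ and
\[
 |\ell_j(h_j)|\geq\Theta:=e^{-C'N^{2/3}\log N}.
\]
Let $f_2=Q^{-1}\sum_jt_jh_j$, with $t_j$ independent and uniform in $[-1,1]$. For each $j$, the event $|\ell_j(f_2)|<\Theta/2Q^2$ has probability at most $1/2Q$. We can therefore fix $f_2$ with
\begin{equation}\label{eq:f2}
 \|f_2\|_{C^m}\leq1,\qquad|\ell_j(f_2)|\geq\Theta/2Q^2\quad\text{for all }j.
\end{equation}
Set $f=f_1+\sigma f_2$. By \eqref{eq:f1}, we have $\|f\|_{C^m}\leq1/N$ if $K$ is large.

\step{5}{Verification of the lower bound.}
Suppose that the conclusion fails for some $i$. By \eqref{eq:conformal}, there are $\lambda'\leq N^2$ and a real function $\psi$ with
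\[
 (H-\lambda'+V_{f,\lambda'})\psi=0,\qquad\|\psi\|=1,\qquad\|\psi\|_{O_i}\leq2e^{-N^{3/4}}\leq\sigma^2.
\]
We have $\|V_{f,\lambda'}\|_{L^\infty}\leq\eta$. Lemma~\ref{lem:doubling}(i) shows that $\lambda'\geq N$. Moreover, $H$ has an eigenvalue $E$ with $|E-\lambda'|\leq\eta$, so $(i,E)$ is a window.

Since $\chi_i$ is supported in $O_i$, we have $\|(H_\kappa-\lambda'+V_{f_1,\lambda'})\psi\|\leq C\sigma N^2$. Hence \eqref{eq:pencil} has an eigenvalue $\lambda$ with $|\lambda-\lambda'|\leq C\sigma N^2$, and $|\lambda-E|\leq2\eta$. Let $P$, $\varphi$, $v$ and $\ell$ be the objects attached to $\lambda$. Taylor expansion in $\sigma$ gives
\begin{equation}\label{eq:expansion}
 P\psi=(\lambda'-\lambda)e^{2f_1}\psi-\sigma(\mathcal Lf_2)\psi+O(\sigma^2N^2)\quad\text{in }L^2(M),
\end{equation}
where the error includes the term $\kappa\chi_i\psi$. In particular, \eqref{eq:gap} yields
\[
 \psi=b\varphi+O(\sigma\,\mathrm{poly}(N)),\qquad|b|\geq1/2.
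\]

We pair \eqref{eq:expansion} with $v$. The left side gives $\langle\psi,Pv\rangle=O(\sigma^2\mathrm{poly}(N))$, because $Pv$ is supported in $O_i$. The first term on the right is also $O(\sigma^2\mathrm{poly}(N))$, because $\int e^{2f_1}\varphi v=0$. The second term gives $-\sigma b\,\ell(f_2)+O(\sigma^2\mathrm{poly}(N))$. Therefore
\[
 |\ell(f_2)|\leq\mathrm{poly}(N)\,e^{-N^{7/10}}.
\]
Since $7/10>2/3$, this contradicts \eqref{eq:f2} for large $N$.
\end{proof}

\subsection{Proofs of the generic results}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $O_1,O_2,\dots$ be a countable base of nonempty open subsets of $M$. Let $\mathcal R_j$ be the set of metrics $g$ for which there is $N\geq j$ with $\mass_g(O_i,N)>e^{-N^{3/4}}$ for all $i\leq j$.

For fixed $O$ and $N$, the function $g\mapsto\mass_g(O,N)$ is lower semicontinuous. Indeed, if $g_l\to g$, then normalized eigenfunctions of $g_l$ with eigenvalues at most $N^2$ converge in $L^2$, along a subsequence, to such an eigenfunction of $g$. Hence $\mathcal R_j$ is open. By Proposition~\ref{prop:perturb}, it is dense in every conformal class. Every nonempty open set contains some $O_i$, so $\mathcal R=\bigcap_j\mathcal R_j$ has the required properties.
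\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal R$ be as in Theorem~\ref{thm:generic}. If $g_1\in\mathcal R$, then $\mass_{g_1}(U,N_j)$ and $\mass_{g_1}(V,N_j)$ are both at least $e^{-N_j^{3/4}}$ for large $j$. Thus \eqref{eq:subexp} holds for every $(M_2,g_2)$, and Theorem~\ref{thm:subexp} applies.
\end{proof}

\section{An obstruction for special metrics}

We finish by showing that some hypothesis on the metric is necessary in Theorems~\ref{thm:main} and \ref{thm:subexp}. The mechanism is the familiar invariance of one-dimensional transmission data under reflection; see \cite{Rak00,DKN19} for related phenomena.

\begin{proposition}[Reflection obstruction]\label{prop:example}
For every $n\geq2$ there are closed connected $n$-dimensional Riemannian manifolds with the same data on a pair $(U,V)$ of disjoint nonempty open sets, such that no isometry between them is the identity in $U$.
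\end{proposition}

\begin{proof}
Let $n=2$, and use Mercator coordinates $(x,\vartheta)\in\R\times S^1$ on $S^2$. Choose a smooth positive function $\varrho$ which is not even and equals $\cosh^{-2}x$ for $|x|\geq1$. Set
\[
 g_1=\varrho(x)(dx^2+d\vartheta^2),\qquad g_2=\varrho(-x)(dx^2+d\vartheta^2).
\]
Let $U=\{x<-1\}$ and $V=\{x>1\}$.

For $\mu>0$ and $k\in\mathbb Z$, let $u_\pm$ be nonzero solutions of $u''=(k^2+\mu\varrho)u$ which are bounded at $\pm\infty$. We normalize them so that $u_+(x)=u_-(-x)$ for $x\geq1$. For $x<x'$, the $k$-th Fourier mode of the kernel of $(\mu-\Delta_1)^{-1}$ is $u_-(x)u_+(x')$ divided by the Wronskian.

For $g_2$, the roles of $u_-$ and $u_+$ are played by $u_+(-x)$ and $u_-(-x)$. These have the same Wronskian, and they agree with $u_-$ for $x\leq-1$ and with $u_+$ for $x\geq1$, respectively. Hence the two resolvent kernels agree on $U\times V$ for all $\mu>0$, which gives (H).

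An isometry from $g_1$ to $g_2$ is a conformal map of $S^2$. If it is the identity in $U$, then it is the identity everywhere, and $\varrho$ would be even.

For $n\geq3$, take products with a fixed closed connected manifold $Z$, and use the sets $U\times Z$ and $V\times Z$. Heat kernels multiply, so (H) persists. An isometry which fixes $U\times Z$ preserves each totally geodesic slice $S^2\times\{z\}$. It is therefore excluded by the case $n=2$.
\end{proof}

\end{document}
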